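\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{lmodern}
\usepackage{geometry}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bfseries\itshape Step #1:}}

\begin{document}

\title[Sharp noise thresholds for consensus-based optimization]{Sharp noise thresholds for a consensus-based\\ global optimization method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much noise the mean-field consensus-based optimization model tolerates in dimension $d\ge2$. If the drift $\lambda$ and the noise $\sigma$ satisfy $2\lambda>(d-1)\sigma^2$, then for large classes of cost functions and initial data, and for all large inverse temperatures $\alpha$, consensus is formed near the global minimizer at the optimal exponential rate. This condition cannot be weakened. For symmetric cost functions of quadratic growth the threshold drops to $2\lambda>(d-2)\sigma^2$, and without that inequality consensus is impossible for every cost function. Strictly between the two thresholds, the consensus point of a symmetric problem is the exact minimizer, although $\alpha$ is finite.
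\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many methods of global optimization let a population of agents search the landscape of a cost function. Their success depends on how random exploration is weighed against attraction to the best positions found. For consensus-based optimization, proposed in \cite{PTTM}, this balance can be studied through a single nonlinear equation. Given a cost function $f\colon\R^d\to\R$ with global minimizer $x_*$, the agents drift towards the average of their positions weighted by $e^{-\alpha f}$, and they feel a noise proportional to their distance from this average. In the limit of infinitely many agents \cite{HQ,GHV}, each of them follows
\begin{equation}\label{eq:sde}
 dX_t=-\lambda(X_t-m_t)\,dt+\sigma|X_t-m_t|\,dW_t,\qquad
 m_t=\frac{\int x\,e^{-\alpha f}\,d\rho_t}{\int e^{-\alpha f}\,d\rho_t},
\end{equation}
where $\lambda,\sigma,\alpha>0$ and $\rho_t$ is the law of $X_t$. This law solves the Fokker--Planck equation
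\[
 \partial_t\rho_t=\lambda\nabla\cdot\big((x-m_t)\rho_t\big)+\frac{\sigma^2}{2}\Delta\big(|x-m_t|^2\rho_t\big).
\]
We say that \emph{consensus} is formed at $\tilde x$ if $\rho_t\to\delta_{\tilde x}$ weakly as $t\to\infty$.

Carrillo, Choi, Totzeck and Tse \cite[Theorems 4.1 and 4.2]{CCTT} proved that consensus is formed arbitrarily close to $x_*$ if $\alpha$ is large and $(\lambda,\sigma)$ is chosen appropriately. For a fixed initial law, their condition makes $\lambda$ exponentially large in $\alpha$. The long-time results of \cite{GHKV} similarly need exponentially small noise. Fornasier, Klock and Riedl \cite{FKR} reached the range $2\lambda>d\sigma^2$, which does not involve $\alpha$. They showed that $W_2^2(\rho_t,\delta_{x_*})$ decays at a rate close to $2\lambda-d\sigma^2$ until a prescribed accuracy is attained. Their hypothesis $x_*\in\operatorname{supp}\rho_0$ was later removed in \cite{FS,Sun}. These estimates end at a finite time and do not give consensus. Infinite time horizons have been treated for modified dynamics \cite{HKS,BDP,FHKM}, while for \eqref{eq:sde} the question is described in \cite{FHKM} as open unless the data are well prepared.

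Our main results identify the exact range of $(\lambda,\sigma)$ in which the conclusion of \cite{CCTT} holds. Let $d\ge 2$, and let $f$ and $\rho_0$ satisfy Assumptions~\ref{ass:f} and~\ref{ass:rho} below. These cover smooth nondegenerate minima, the conical minimum of the Ackley function, and initial laws that are neither concentrated nor supported near $x_*$.
\begin{enumerate}
\item If $2\lambda>(d-1)\sigma^2$, consensus is formed near $x_*$ for all large $\alpha$. The decay rate is found exactly, with constants independent of $\alpha$ (Theorem~\ref{thm:main}).
\item If $2\lambda\le(d-1)\sigma^2$, there is a smooth admissible $f$ for which consensus fails for every $\alpha$ and every non-Dirac $\rho_0$. If $2\lambda\le(d-2)\sigma^2$, this happens for every $f$ (Theorem~\ref{thm:no}).
\item If $(d-2)\sigma^2<2\lambda\le(d-1)\sigma^2$ and $f$ is smooth, symmetric about $x_*$ and of quadratic growth, consensus is still formed for all large $\alpha$. When the second inequality is strict, it is formed \emph{exactly at} $x_*$ (Theorem~\ref{thm:sym}). No symmetry of $\rho_0$ is needed.
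\end{enumerate}
Hence consensus near $x_*$ holds for all admissible problems if and only if $2\lambda>(d-1)\sigma^2$, and for some admissible problem if and only if $2\lambda>(d-2)\sigma^2$. In particular, the condition $2\lambda>d\sigma^2$ is not the threshold for consensus. We do assume more than \cite{CCTT,FKR} about the shape of $f$ and the regularity of $\rho_0$ near $x_*$. Remark~\ref{rem:open} lists what is left open.

The proofs represent $\rho_t$ through a flow of random dilations, rotations and translations. The generator of \eqref{eq:sde} was already written in terms of affine vector fields in \cite{Sun}, for the purpose of regularity. Random affine recursions and their heavy tails go back to \cite{Kesten}, and the use of the logarithm of the radius for pathwise stability is classical \cite{Khas}. The main difficulty is the long period during which the population shrinks through the length scale of the weight $e^{-\alpha f}$. There $m_t$ obeys an approximate Volterra equation, whose kernel has mass at most one by the Brascamp--Lieb inequality.

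Section~\ref{sec:flow} introduces the flow. Sections~\ref{sec:apriori} and~\ref{sec:accuracy} control $m_t$ up to times of order $\log\alpha$. The large time behavior is the subject of Section~\ref{sec:large}, and we end with symmetric cost functions in Section~\ref{sec:sym}.

\section{The Mean-field Equation as a Random Flow}\label{sec:flow}

Throughout, $d\ge2$ and $\rho_0\in\mathcal P_2(\R^d)$. A solution of \eqref{eq:sde} is understood to be global in time, with $t\mapsto m_t$ continuous. Existence and uniqueness under growth and moment conditions are proved in \cite[Section 3]{CCTT} and \cite{GHV}. Our statements apply to every solution.

\begin{assumption}\label{ass:f}
The function $f$ is locally Lipschitz, and $\inf_{|x-x_*|\ge r}f(x)>f(x_*)$ for every $r>0$. There are $k\ge1$, $\theta_0>0$ and an even, convex, positively $k$-homogeneous function $F$, positive and of class $C^2$ away from the origin, such that
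\[
 |\nabla f(x_*+y)-\nabla F(y)|\le C|y|^{k-1+\theta_0}\qquad\text{for a.e.\ $y$ near $0$}.
\]
\end{assumption}

\begin{assumption}\label{ass:rho}
The measure $\rho_0$ is not a Dirac mass, and its restriction to some ball around $x_*$ has a bounded density, which may be zero. Moreover,
$\inf_{\operatorname{supp}\rho_0}f<\liminf_{|x|\to\infty}f(x)$.
\end{assumption}

The local condition on $f$ holds with $k=2$ at a $C^3$ minimum with positive definite Hessian, and with $k=1$ for the Ackley function. The last condition on $\rho_0$ is automatic if $f$ tends to infinity or if $x_*\in\operatorname{supp}\rho_0$.

In all proofs we rescale time so that $\sigma=1$, and we normalize $x_*=0$, $f(x_*)=0$. We set
\[
 \kappa=2\lambda-d+2,\qquad \Lambda(p)=\tfrac12p(p-\kappa).
\]
The two thresholds then read $\kappa>1$ and $\kappa>0$. We shall use that
\begin{equation}\label{eq:alg}
 \lambda\ge\kappa/2,\qquad \Lambda(1+p)-\tfrac12(d-1)=-\lambda+p+\Lambda(p).
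\end{equation}
The letters $c,C,\theta$ denote positive constants that do not depend on $\alpha$ or $t$ and may change from line to line. The uniform probability measure on the unit sphere $\Sph$ is written $d\omega$.

\subsection{Representation of the solution}
Let $w$ be a real Brownian motion. Let $\Omega$ be an antisymmetric matrix whose entries above the diagonal are further independent Brownian motions, and put $M=wI+\Omega$. For every $y\in\R^d$, the vector $M_ty$ has covariance $t|y|^2I$. Consequently the affine equation
\begin{equation}\label{eq:affine}
 dX_t=-\lambda(X_t-m_t)\,dt+dM_t\,(X_t-m_t)
\end{equation}
has the same generator as \eqref{eq:sde}. Its solution has law $\rho_t$, by weak uniqueness for Lipschitz coefficients, and from now on $X$ denotes this solution. By It\^o's formula,
\begin{equation}\label{eq:flow}
 X_t=\Phi_{s,t}X_s+b_{s,t},\qquad \Phi_{s,t}=e^{\xi_{s,t}}O_{s,t},\qquad \xi_{s,t}=w_t-w_s-\tfrac\kappa2(t-s).
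\end{equation}
Here $b_{s,\cdot}$ solves \eqref{eq:affine} with $b_{s,s}=0$, and $O_{s,\cdot}$ is the rotation solving $dO=d\Omega\,O-\frac{d-1}2O\,dt$, $O_{s,s}=I$. The pair $(\Phi_{s,t},b_{s,t})$ is independent of $X_s$, the rotation is independent of $\xi$, and $\E e^{p\xi_{s,t}}=e^{\Lambda(p)(t-s)}$. For $\omega\in\Sph$, the process $O_{0,u}\omega$ is a Brownian motion on $\Sph$. Its transition density $p_u$ with respect to $d\omega$ obeys the standard bounds \cite{Davies}
\begin{equation}\label{eq:heat}
 p_u\ge ce^{-C/u}\quad(u\le1),\qquad |p_u-1|+|\nabla p_u|\le Ce^{-(d-1)u/2}\quad(u\ge1).
\end{equation}

Let $X_s$ and $X_s'$ be independent with law $\rho_s$, and let both be driven by the same noise after time $s$. Then $X_t$ and $X_t'$ have law $\rho_t$, and
\begin{equation}\label{eq:two}
 |X_t-X_t'|=e^{\xi_{s,t}}|X_s-X_s'|.
\end{equation}
We also need the centered variables $a_t=\E X_t$, $v_t=m_t-a_t$ and $Y_t=X_t-a_t$. They satisfy
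\begin{equation}\label{eq:centered}
 \dot a_t=\lambda v_t,\qquad dY_t=-\lambda Y_t\,dt+dM_t\,(Y_t-v_t),\qquad Y_t=\Phi_{s,t}Y_s+\hat b_{s,t},
\end{equation}
where $\hat b_{s,\cdot}$ solves the same equation as $Y$ with $\hat b_{s,s}=0$.

\subsection{Moment and mixing estimates}
For $q\in\R$, let $\Prob^q$ be the law under which $w_t+qt$ is a Brownian motion, and let $\|\cdot\|_{p,q}$ be the $L^p(\Prob^q)$ norm. We write $\|\cdot\|_p$ if $q=0$. For a function $H$ of the noise on $[s,t]$, Girsanov's theorem gives
\[
 \E[e^{-q\xi_{s,t}}H]=e^{\Lambda(-q)(t-s)}\,\E^qH.
\]
Passing to $\Prob^q$ replaces $\lambda$ by $\lambda+q$ in \eqref{eq:affine}, and $\kappa$ by $\kappa+2q$. Given $s<t$, we put $t_j=\max\{t-j,s\}$ and $I_j=[t_{j+1},t_j]$. Sums over $j$ run over the integers $0\le j<t-s$.

\begin{lemma}\label{lem:moment}
Let $p>0$ and $0\le q\le d$.
\begin{enumerate}
\item If $t-s\le2$, then $\|b_{s,t}\|_{p,q}\le C\|m\|_{L^2(s,t)}$ and $\|b_{s,t}\|_2\ge c\|m\|_{L^2(s,t)}$.
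\item For all $s<t$,
\[
 \|b_{s,t}\|_{p,q}^{p\wedge1}\le C\sum\nolimits_j\Big(e^{-(\kappa+2q-p)j/2}\|m\|_{L^2(I_j)}\Big)^{p\wedge1}.
\]
\item For every $q'\ge d$ we have $\|b_{s,t}\|_{2,q'}\le\sup_{[s,t]}|m|$.
\item If $G$ and $G'$ are bounded and continuous, then
\[
 \E[G(\xi_{s,t})b_{s,t}]=\int_0^{t-s}e^{-\lambda u}\,\E\big[(\lambda G-G')(\xi_{s,t}+u)\big]\,m_{t-u}\,du .
\]
\end{enumerate}
For $q=0$, {\rm(1)} and {\rm(2)} also hold with $(\hat b,v)$ in place of $(b,m)$.
\end{lemma}

\begin{proof}
The upper bound in (1) follows from the Burkholder--Davis--Gundy and Gronwall inequalities. With $\mu=\lambda+q$, It\^o's formula gives
\[
 \frac d{dt}\E^q|b|^2=-\mu\,\E^q|b|^2+\mu|m|^2-(\mu-d)\,\E^q|b-m|^2 .
\]
For $q=0$ the right-hand side is at least $\frac d2|m|^2-C\E|b|^2$, which yields the lower bound in (1). The same identity with $\mu\ge d$ yields (3). For (2), we write $b_{s,t}=\sum_j\Phi_{t_j,t}\,b_{t_{j+1},t_j}$. The two factors in each term are independent, and $\|e^{\xi_{t_j,t}}\|_{p,q}=e^{-(\kappa+2q-p)j/2}$. These arguments apply equally to $\hat b$.

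For every real $q$ we have $\E^qb_{s,t}=\int_0^{t-s}\mu e^{-\mu u}m_{t-u}\,du$, which is (4) for $G(z)=e^{-qz}$. Both sides of (4) are entire in $q$, so (4) holds for imaginary $q$. Fourier inversion and approximation give the general case.
\end{proof}

Let $P_u\psi(y)=\E\psi(\Phi_{0,u}y)$ be the semigroup corresponding to $m\equiv0$. Switching off $m$ on one interval after the other gives
\begin{equation}\label{eq:tele}
\begin{aligned}
 \E\psi(X_t)={}&\E P_{t-s}\psi(X_s)\\
 &+\sum\nolimits_j\E\Big[P_j\psi\big(\Phi_{t_{j+1},t_j}X_{t_{j+1}}+b_{t_{j+1},t_j}\big)-P_j\psi\big(\Phi_{t_{j+1},t_j}X_{t_{j+1}}\big)\Big],
\end{aligned}
\end{equation}
and likewise for $(Y,\hat b)$. We call a Lipschitz function \emph{balanced} if it is $C^1$ away from the origin and has mean zero on every sphere centered at the origin.

\begin{lemma}\label{lem:mix}
If $\psi$ is balanced and $|\nabla\psi(y)|\le h(|y|)$, then $P_u\psi$ is balanced and
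\begin{equation}\label{eq:grad}
 |\nabla P_u\psi(y)|\le Ce^{-(d-1)u/2}\,\E\big[e^{\xi_{0,u}}h(e^{\xi_{0,u}}|y|)\big].
\end{equation}
In particular, if $|\nabla\psi|\le1$, then $|\nabla P_u\psi|\le Ce^{-\lambda u}$ and, with $s=0$,
\begin{equation}\label{eq:odd}
 |\E\psi(X_t)|\le Ce^{-\lambda t}\,\E|X_0|+C\sum\nolimits_je^{-\lambda j}\|m\|_{L^2(I_j)}.
\end{equation}
\end{lemma}

\begin{proof}
Rotations and dilations preserve balance. Since $\xi$ and $O$ are independent, \eqref{eq:grad} follows once we show that $S_u\psi(y)=\E\psi(O_{0,u}y)$ satisfies $|\nabla S_u\psi(y)|\le Ce^{-(d-1)u/2}h(|y|)$. This is clear for $u\le1$. For $u\ge1$ we have
\[
 S_u\psi(r\omega)=\int_\Sph(p_u(\omega,\omega')-1)\,\psi(r\omega')\,d\omega',\qquad |\psi(r\omega')|\le\pi rh(r),
\]
and \eqref{eq:heat} bounds both the radial and the angular derivative. The remaining claims follow from \eqref{eq:alg}, \eqref{eq:tele}, Lemma~\ref{lem:moment}(1) and $\psi(0)=0$.
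\end{proof}

\section{Localization of the Weighted Mean}\label{sec:apriori}

The weight $e^{-\alpha f}$ lives on the length scale $e^{-L}$, where
\[
 L=\tfrac1k\log\alpha .
\]
Put $g(x)=\exp(-\alpha f(e^{-L}x))$ and $g_0=e^{-F}$. Assumption~\ref{ass:f} gives
\begin{equation}\label{eq:g}
 |g(x)-g_0(x)|\le Ce^{-\theta_0L}e^{-c|x|}+Ce^{-c\alpha}.
\end{equation}
Indeed, for $|x|\le ce^L$ both exponents are at least $c|x|^k$, and they differ by $O(e^{-\theta_0L}|x|^{k+\theta_0})$. For larger $|x|$ both exponents are at least $c\alpha$.

The aim of this section is to place $m_t$ on this scale, up to a power of $L$. We make no attempt to optimize that power.

\begin{theorem}\label{thm:apriori}
Let Assumptions~\ref{ass:f} and~\ref{ass:rho} hold, and put $\tau=L^{-2}$. There is $R>0$ such that, for every $K>0$ and all large $\alpha$,
\[
 |m_t|\le R\quad\text{for }t\le3\tau,\qquad |m_t|\le L^{27}e^{-L}\quad\text{for }3\tau\le t\le KL .
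\]
\end{theorem}

The proof rests on a quantitative form of the positivity found in \cite{FS,Sun}. The idea is to let mass travel to the origin by way of a remote region, where the motion of $m$ hardly matters.

\begin{lemma}\label{lem:mass}
Suppose that $\rho_0$ is not a Dirac mass, that $3\tau\le t\le KL$, and that $|m|\le R$ on $[0,t]$. Then $\rho_t(B_{e^{-L}}(0))\ge e^{-L^{25}}$ for large $L$.
\end{lemma}

\begin{proof}
For an event $E$ determined by the noise on an interval of length $\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \Prob(E)\ge e^{-q^2\tau}\,\Prob^q(E)^2 .
\end{equation}

\step1 Let $s=t-2\tau\ge\tau$. By \eqref{eq:two} and the Gaussian law of $\xi_{0,s}$, we have $\Prob(|X_s|\ge e^{L^4})\ge e^{-CL^{10}}$. As $\E|X_s|^2\le e^{CL}$, Markov's inequality then yields
\[
 \Prob\big(e^{L^4}\le|X_s|\le e^{L^{11}}\big)\ge e^{-CL^{10}} .
\]

\step2 Let $(\Phi,b)$ be the flow on $[t-2\tau,t-\tau]$. Take points with $e^{L^4}\le|x|\le e^{L^{11}}$ and $\frac12e^{L^3}\le|z|\le e^{L^3+2L}$. Define $q\in[d,L^{13}]$ by $(q+\kappa/2)\tau=\log(|x|/|z|)$. Under $\Prob^q$, the variable $\log|\Phi x|$ is Gaussian with mean $\log|z|$ and variance $\tau$. The direction of $\Phi x$ is independent of it and, by \eqref{eq:heat}, has density at least $e^{-CL^2}$. Hence
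\[
 \Prob^q\big(|\Phi x-z|\le e^{L^3-L}\big)\ge e^{-CL^2},\qquad \Prob^q\big(|b|>e^{L^3-L}\big)\le R^2e^{-2L^3+2L},
\]
the second bound by Lemma~\ref{lem:moment}(3). From \eqref{eq:CS} and Step 1 we infer that $\rho_{t-\tau}$ gives mass at least $e^{-2L^{24}}$ to the ball with center $z$ and radius $\frac14e^{L^3}$. Every ball of radius at least $e^{L^3}$ whose center has norm at most $\frac12e^{L^3+2L}$ contains a ball of this kind.

\step3 Now let $(\Phi,b)$ be the flow on $[t-\tau,t]$, and define $q$ by $(q+\kappa/2)\tau=L^3+L+\frac12$. The event
\[
 |b|\le2R,\qquad L^3+L\le-\xi_{t-\tau,t}\le L^3+L+1
\]
has $\Prob^q$-probability at least $\frac12$, hence $\Prob$-probability at least $e^{-CL^8}$. On this event, $\{x:|\Phi x+b|<e^{-L}\}$ is a ball of radius at least $e^{L^3}$ whose center has norm at most $2Re^{L^3+L+1}$. Step 2 and the independence of $(\Phi,b)$ and $X_{t-\tau}$ complete the proof.
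\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
We split the weighted mean into a near and a far part, as in the quantitative Laplace principle of \cite{FKR}. By Assumption~\ref{ass:rho}, there are $x_0\in\operatorname{supp}\rho_0$ and $r,R_0>0$ such that $f(x)\ge\sup_{B_{2r}(x_0)}f+c$ for $|x|\ge R_0$. Put $R=R_0+1$. Then $|m_0|<R$ for large $\alpha$. Suppose that $t\le KL$ and $|m|\le R$ on $[0,t]$. By continuity, it suffices to show that $|m_t|<R$ and that the asserted bound holds at time $t$.

If $t\le3\tau$ and $L$ is large, then $\rho_t(B_{2r}(x_0))\ge\frac12\rho_0(B_r(x_0))$ by \eqref{eq:flow}. Therefore $|m_t|\le R_0+Ce^{-c\alpha}<R$. If $t\ge3\tau$, Lemma~\ref{lem:mass} gives $\E g(e^LX_t)\ge ce^{-L^{25}}$. Splitting at $e^L|X_t|=L^{26}$ and using \eqref{eq:g}, we obtain
\[
 e^L|m_t|\le L^{26}+Ce^{L^{25}}\big(e^{-cL^{26}}+e^{-c\alpha}e^{CL}\big)\le L^{27}.\qedhere
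\]
\end{proof}

\section{Accuracy of the Weighted Mean}\label{sec:accuracy}

We now measure lengths in units of $e^{-L}$ and count time from $3\tau$. We call these the \emph{rescaled variables}. The formulas of Section~\ref{sec:flow} are unchanged, and
\[
 m_t=\frac{\E[X_tg(X_t)]}{\E g(X_t)},\qquad \|X_0\|_2\le Ce^L,\qquad |m_t|\le L^{27}\quad(t\le KL).
\]
Assume $\kappa>0$, and define
\[
 \gamma=\kappa/8,\qquad D_t=\sup\nolimits_{0\le r\le t}e^{-\gamma(t-r)}|m_r| .
\]
Lemma~\ref{lem:moment}(2), applied with $p=2q+\kappa/2$, shows that
\begin{equation}\label{eq:bD}
 \|b_{s,t}\|_{p,q}\le CD_t\qquad\text{for }0\le q\le d,\quad p\le2q+\kappa/2 .
\end{equation}
For any other fixed $p$, the same bound holds with an additional factor $e^{C(t-s)}$.

\begin{theorem}\label{thm:accuracy}
Let Assumptions~\ref{ass:f} and~\ref{ass:rho} hold, and let $\kappa>0$, $K>0$. There is $\theta>0$ such that, for all large $\alpha$, in the rescaled variables,
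\[
 D_t\le e^{-\theta L}\qquad\text{for }\ \frac{L}{1+\kappa/2}\le t\le KL .
\]
\end{theorem}

The following picture guides the proof. If $m$ vanished, the law of $X_t$ near the origin would be almost proportional to $|x|^{q-d}dx$, where $q=L/t-\kappa/2$, for as long as $0<q<d$. While $q$ is close to $d$ this profile is nearly flat, which forces $m$ to contract (Lemma~\ref{lem:flat}). Afterwards $m$ is so small that we can linearize (Lemma~\ref{lem:linear}).

\subsection{Comparison with the frozen dynamics}
Let $\eta\in(0,1/400)$, to be fixed in Lemma~\ref{lem:flat}. We first remove an unlikely event. In the original variables, let $\rho_0$ have a bounded density on $B_r(0)$, and consider the event that the particle starts outside $B_r(0)$ and lies in $B_{r/2}(0)$ at time $3\tau$. This requires $e^{\xi_{0,3\tau}}<3/4$ or $|b_{0,3\tau}|>r/4$. Its probability is thus at most $Ce^{-cL^2}$, by the exponential martingale inequality applied to $b$ stopped on leaving $B_{r/4}(0)$. For particles that start inside $B_r(0)$, we use
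\[
 \int_{B_r(0)}|\Phi_{0,3\tau}x+b_{0,3\tau}|^{-q}\,dx\le C_qe^{-q\xi_{0,3\tau}}\qquad(0\le q<d).
\]
We return to the rescaled variables and replace $X_0$ on the unlikely event by a fixed vector of length $e^L$. For the rest of this section, $X$ solves \eqref{eq:affine} with this modified datum and the \emph{unmodified} path $m$. Then $\Gamma=\log|X_0|-L$ satisfies $\E e^{2\Gamma}+\E e^{-(d-\eta/2)\Gamma}\le C$. Hence
\begin{equation}\label{eq:Gamma}
 c\le\E e^{-q\Gamma}\le C,\qquad \E[\Gamma^2e^{-q\Gamma}]\le C\qquad\text{for }0\le q\le d-\eta .
\end{equation}

Let $Z_t=\Phi_{0,t}X_0$, and let $\tilde Z_t=|Z_t|\omega$ with $\omega$ independent and uniform on $\Sph$. For $q\in[0,d-\eta]$ we write
\[
 \phi(x)=xg_0(x),\qquad U=L^{1/4},\qquad \varpi(x)=(1+|x|)^{-q},\qquad A_t=e^{\Lambda(-q)t-qL}.
\]
The function $\phi$ is balanced. The functions $g_0$, $\nabla g_0$, $\phi$, $\nabla\phi$ and $\nabla^2\phi$ are all $O(e^{-c|x|})$. Moreover, $A_t$ is nondecreasing, and
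\[
 \varpi(e^\xi x+b)\le(1+|b|)^q(1+e^{-q\xi})\varpi(x).
\]
Let $r\le KL$, and let $H\ge0$ be a function of the noise on $[0,r]$. From $\varpi(Z_r)\le e^{-q\xi_{0,r}}|X_0|^{-q}$, \eqref{eq:Gamma} and \eqref{eq:bD} we get
\begin{equation}\label{eq:chernoff}
 \E[\varpi(Z_r)H]\le CA_r\,\E^qH,\qquad \E\varpi(X_r)\le L^CA_r .
\end{equation}
Put $p_0=\min\{1,\kappa/2\}$. Then
\begin{align}
 |\E\psi(Z_r)-\E\psi(\tilde Z_r)|&\le Ce^{-(d-1)r/2}A_r&&\text{if }|\psi|\le\varpi,\label{eq:radial}\\
 |\E\psi(X_r)-\E\psi(Z_r)|&\le CD_r^{p_0}A_r&&\text{if }|\psi|+|\nabla\psi|\le\varpi\text{ and }D_r\le1.\label{eq:frozen}
\end{align}
The first bound follows from \eqref{eq:heat}, conditionally on $X_0$ and $\xi$. The second follows from $|\psi(x+b)-\psi(x)|\le C\varpi(x)|b|^{p_0}(1+|b|)^q$ and \eqref{eq:bD}. Finally, we have $A_t\ge e^{-dL}$, and the modification changes expectations of bounded functions by $O(e^{-cL^2})$. Thus \eqref{eq:g} and \eqref{eq:chernoff} turn the definition of $m_t$ into
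\begin{equation}\label{eq:consist}
 |m_t\,\E g_0(X_t)-\E\phi(X_t)|\le e^{-\theta L}A_t\qquad(t\le KL).
\end{equation}

\subsection{Contraction and linear stability}
In the next two proofs, $s=t-U$, and $\Phi,\xi,b$ stand for $\Phi_{s,t},\xi_{s,t},b_{s,t}$.

\begin{lemma}\label{lem:flat}
There are $\eta,\theta>0$ such that, for large $\alpha$,
\[
 |m_t|\le\tfrac12D_t+e^{-\theta L}\qquad\text{whenever}\quad q:=\frac{L}{t-U}-\frac\kappa2\in[d-2\eta,d-\eta].
\]
\end{lemma}

\begin{proof}
Put $\beta=d-q$ and let $\psi\in\{g_0,\phi\}$. The constants $c_1,C_1$ below may change from line to line, but they do not depend on $\eta$.

\step1 We have $X_t=Z_t+b+b'$ with $b'=\Phi b_{0,s}$. Since $q\ge1$, estimate \eqref{eq:bD} applies with $p=q+1$, and
\[
 \|b'\|_{q+1,q}\le Ce^{-\kappa U/4}D_s\le Ce^{-\gamma U}D_t .
\]
By \eqref{eq:chernoff} and H\"older's inequality, dropping $b'$ changes $\E\psi(X_t)$ by at most $L^Ce^{-\gamma U}D_tA_t$. The function $x\mapsto\E\psi(\Phi x+b)$ is bounded by $L^Ce^{CU}\varpi$. So \eqref{eq:radial} yields
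\begin{equation}\label{eq:flat1}
 |\E\psi(X_t)-\E\psi(\Phi\tilde Z_s+b)|\le\big(L^Ce^{-\gamma U}D_t+e^{-\theta L}\big)A_t .
\end{equation}

\step2 The variable $\log|Z_s|$ has the law of $\Gamma+qs+w_s$, and $A_s=e^{-q^2s/2}$. Its density is therefore
\[
 (2\pi s)^{-1/2}A_s\,e^{qz}\,\E\big[e^{-q\Gamma}e^{-(z-\Gamma)^2/(2s)}\big].
\]
By \eqref{eq:Gamma}, $\tilde Z_s$ has a density proportional to $|x|^{-\beta}(1-\ve(\log|x|))$, where $0\le\ve(z)\le C(1+z^2)/L$. Conditioning on the noise in $[s,t]$, we find a number $c_*\ge cL^{-1/2}A_t$, independent of $\psi$, such that
\begin{equation}\label{eq:flat2}
 \E\psi(\Phi\tilde Z_s+b)=c_*\,\E^q\int\psi(x+b)\,|x|^{-\beta}\big(1-\ve(\log|x|-\xi)\big)\,dx .
\end{equation}
The part of the integral containing $\ve$ is $O((1+\xi^2)/L)$, uniformly in $b$. For $\psi=\phi$ it vanishes at $b=0$, and its gradient in $b$ obeys the same bound. Since $\|\xi\|_{4,q}\le CU$, the contribution of $\ve$ to the expectation in \eqref{eq:flat2} is $O(L^{-1/2})$ for $g_0$ and $O(L^{-1/2}D_t)$ for $\phi$.

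\step3 Let $J_\psi(b)=\int\psi(x+b)|x|^{-\beta}dx$. Clearly $J_{g_0}(b)\ge c_1(1+|b|)^{-\beta}$ and $J_\phi(0)=0$. Integration by parts gives
\[
 |\nabla J_\phi(b)|\le\beta\int|\phi(x+b)|\,|x|^{-\beta-1}dx\le\frac{C_1\beta}{1+|b|},
\]
so that $|J_\phi(b)|\le C_1\beta\log(1+|b|)$. We now use Jensen's inequality and $\E^q|b|\le C_1D_t$. Since $(1+D_t)^\beta\le L^{1/4}$, estimates \eqref{eq:flat1} and \eqref{eq:flat2} give $\E g_0(X_t)\ge c_1c_*(1+D_t)^{-\beta}$. Then \eqref{eq:consist} gives
\[
 |m_t|\le C_1(1+D_t)^\beta\Big(\beta\log(1+D_t)+CL^{-1/2}D_t+e^{-\theta L}\Big).
\]
As $(1+D)^{1/2}\log(1+D)\le D$, the claim follows if $2C_1\eta\le1/4$.
\end{proof}

\begin{lemma}\label{lem:linear}
There is $\theta>0$ with the following property. Let $\theta_1>0$ and let $\alpha$ be large. If $t\le KL$, $L/t-\kappa/2\le d-2\eta$ and $D_t\le e^{-\theta_1L}$, then for some $\mu\in[\lambda,\lambda+d]$,
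\[
 |m_t|\le\int_0^U\mu e^{-\mu u}|m_{t-u}|\,du+CL^{-1}D_t+e^{-\theta L}.
\]
\end{lemma}

\begin{proof}
Put $\tilde q=L/t-\kappa/2$ and $q=\max\{\tilde q,0\}$, so that $A_t=e^{-q^2t/2}$. We call a term negligible if it is $O((L^{-2}D_t+e^{-\theta L})A_t)$.

\step1 Taylor's formula and \eqref{eq:chernoff} give
\[
 \E\phi(X_t)=\E P_U\phi(X_s)+\E[\nabla\phi(\Phi X_s)b]+O\big(L^Ce^{CU}D_t^2A_t\big),
\]
and the last term is negligible. So is the first. Indeed, \eqref{eq:grad} and \eqref{eq:alg} imply
\[
 |\nabla P_u\phi|\le Ce^{-(d-1)u/2}\big(e^{\Lambda(1)u}+e^{\Lambda(1-q)u}\big)\varpi\le Ce^{(\Lambda(-q)-\lambda)u}\varpi .
\]
We apply \eqref{eq:tele} to $P_U\phi$ on $[0,s]$. The initial term is $\E\phi(Z_t)$, which is negligible by \eqref{eq:radial} because $\E\phi(\tilde Z_t)=0$. By Lemma~\ref{lem:moment}(1) and \eqref{eq:chernoff}, the $j$-th term of the sum is at most
\[
 L^Ce^{(\Lambda(-q)-\lambda)(U+j)}\,e^{\gamma(U+j)}D_t\,A_{s-j}=L^Ce^{-(\lambda-\gamma)(U+j)}D_tA_t .
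\]
As $\lambda\ge4\gamma$, the sum is negligible.

\step2 The function $x\mapsto\E[\nabla\phi(\Phi x)b]$ and its gradient are bounded by $Ce^{CU}D_t\varpi$. By \eqref{eq:radial} and \eqref{eq:frozen}, we may replace $X_s$ by $\tilde Z_s$ in the linear term, with a negligible error. Define
\[
 G(z)=\int_\Sph\nabla\phi(e^z\omega)\,d\omega=\int_\Sph\big(I-e^{kz}\omega\otimes\nabla F(\omega)\big)e^{-e^{kz}F(\omega)}\,d\omega .
\]
This matrix function is smooth and tends to $0$ at $+\infty$. Its derivatives decay exponentially at $-\infty$ and faster than any exponential at $+\infty$. Averaging over the direction of $\tilde Z_s$ and using Lemma~\ref{lem:moment}(4), we obtain
\begin{equation}\label{eq:kernel}
 \E[\nabla\phi(\Phi\tilde Z_s)b]=\int_0^Ue^{-\lambda u}\,\E\big[(\lambda G-G')(\log|Z_t|+u)\big]\,m_{t-u}\,du .
\end{equation}

\step3 Let $\mathcal N$ be the standard normal distribution function and $h(y)=\log\mathcal N((y-\tilde qt)/\sqrt t)$. Then
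\[
 \Pi(z):=\Prob(\log|Z_t|\le z)=\E e^{h(z-\Gamma)} .
\]
The usual bounds on Mills' ratio show that $-1/t\le h''\le0$ and $e^{h(0)}\ge cL^{-1/2}A_t$. They also show that $\hat q:=h'(0)=q+O(L^{-1/2})$, so that $0<\hat q\le d-\eta$. Put $c_*=e^{h(0)}\E e^{-\hat q\Gamma}\ge cL^{-1/2}A_t$. By \eqref{eq:Gamma},
\[
 |\Pi(z)-c_*e^{\hat qz}|\le Cc_*e^{\hat qz}(1+z^2)/L\qquad\text{for all }z\in\R .
\]
Let $\nu$ be the radial measure with $\nu(B_r(0))=r^{\hat q}$, and let $\mu=\lambda+\hat q$. For $J=\lambda G-G'$ we have
\[
 \E J(\log|Z_t|+u)=-\int J'(z)\Pi(z-u)\,dz=c_*\Big(\mu e^{-\hat qu}\int\nabla\phi\,d\nu+O\big((1+u^2)/L\big)\Big).
\]
The same computation for the spherical mean of $g_0$, together with \eqref{eq:radial} and \eqref{eq:frozen}, gives $\E g_0(X_t)=c_*(\int g_0\,d\nu+O(1/L))$. Here $\int g_0\,d\nu\ge c$. Inserting these expansions into \eqref{eq:kernel} and \eqref{eq:consist}, we arrive at
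\[
 m_t=\Theta\int_0^U\mu e^{-\mu u}m_{t-u}\,du+O\big(L^{-1}D_t+e^{-\theta L}\big),\qquad \Theta=\frac{\int\nabla\phi\,d\nu}{\int g_0\,d\nu}.
\]

\step4 It remains to check that $\Theta$ is symmetric with $0\le\Theta\le I$. The density of $\nu$ is a multiple of $|x|^{\hat q-d}$ with $\hat q<d$. It is therefore a positive mixture of the Gaussians $e^{-\varrho|x|^2/2}$, $\varrho>0$. For each of them,
\[
 \int\nabla\phi\,e^{-\varrho|x|^2/2}dx=\varrho\int x\otimes x\;e^{-F(x)-\varrho|x|^2/2}dx .
\]
By the Brascamp--Lieb inequality \cite{BL}, a probability density proportional to $e^{-F-\varrho|x|^2/2}$ with $F$ convex has covariance at most $\varrho^{-1}I$. Its mean is zero because $F$ is even. The matrix above thus lies between $0$ and $\big(\int g_0e^{-\varrho|x|^2/2}dx\big)I$, and integration in $\varrho$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
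Put $T_0=U+L/(d-\eta+\kappa/2)$ and $T_1=L/(d-2\eta+\kappa/2)$. Then $T_1-T_0\ge cL$ and $T_1\le L/(1+\kappa/2)$. Lemma~\ref{lem:flat} holds on $[T_0,T_1]$, and $e^{-\gamma(T_1-r)}D_r\le D_{T_1}$ for $r\le T_1$. Hence
\[
 D_{T_1}\le\max\big\{e^{-\gamma(T_1-T_0)}L^{27},\ \tfrac12D_{T_1}+e^{-\theta L}\big\}.
\]
So $D_{T_1}\le e^{-3\theta_1L}$ for some $\theta_1>0$. We take $3\theta_1$ smaller than the exponent $\theta$ of Lemma~\ref{lem:linear}.

Let $\ve=\theta_1/K$ and $n_t=e^{-2\theta_1L+\ve(t-T_1)}$. Suppose that there is a first time $t\in(T_1,KL]$ with $|m_t|=n_t$. Then $D_t=n_t\le e^{-\theta_1L}$ and $|m_{t-u}|\le n_te^{-\ve u}+e^{\gamma u}D_{T_1}$. Since $\mu\ge4\gamma$, Lemma~\ref{lem:linear} gives
\[
 n_t\le\Big(\frac{\mu}{\mu+\ve}+CL^{-1}+Ce^{-\theta_1L}\Big)n_t,
\]
which is false for large $\alpha$. Therefore $D_t\le n_t\le e^{-\theta_1L}$ on $[T_1,KL]$.
\end{proof}

\section{Consensus Formation and its Threshold}\label{sec:large}

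We are now in a position to prove the main result. The theorems of this section and the next are stated in the original variables, and $X$ is again the unmodified process.

\subsection{Exponential concentration}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:f} and~\ref{ass:rho} hold, and let $2\lambda>(d-1)\sigma^2$. Choose any $p\in(1,2]$ with
\[
 r_p:=\lambda-\tfrac12(d-2+p)\sigma^2>0 .
\]
Then there are $\alpha_0,\theta,c,C>0$ such that the following holds for every $\alpha\ge\alpha_0$. The weighted mean $m_t$ converges to a point $\tilde x$ with $|\tilde x-x_*|\le\alpha^{-(1+\theta)/k}$, and
\[
 c\,e^{-r_pt}\le W_p(\rho_t,\delta_{\tilde x})\le C\,e^{-r_pt}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
If $2\lambda>d\sigma^2$, we may take $p=2$. Then $W_2^2(\rho_t,\delta_{\tilde x})$ is comparable to $e^{-(2\lambda-d\sigma^2)t}$, uniformly in $t\ge0$ and $\alpha\ge\alpha_0$. If $2\lambda<d\sigma^2$, the variance of $\rho_t$ grows exponentially by \eqref{eq:two}, so consensus in that range cannot be detected by second moments.
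\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\sigma=1$ we have $r_p=(\kappa-p)/2$. The lower bound follows from \eqref{eq:two}, which gives $2\|X_t-\tilde x\|_p\ge e^{-r_pt}\|X_0-X_0'\|_p$ for any point $\tilde x$. For the other claims we use the rescaled variables, with $K=2/r_p$.

\step1 By \eqref{eq:flow} and Lemma~\ref{lem:moment}(2),
\[
 \|X_t\|_p\le Ce^{L-r_pt}+C\sum\nolimits_je^{-r_pj}\sup\nolimits_{I_j}|m| .
\]
For $t\le2L/\kappa$, the sum is $O(L^{27})$ while $e^{L-r_pt}\ge e^{pL/\kappa}$. For $2L/\kappa\le t\le KL$, the sum is $O(e^{-\theta L})$ by Theorems~\ref{thm:apriori} and~\ref{thm:accuracy}. Thus
\begin{equation}\label{eq:early}
 \|X_t\|_p\le C_0e^{L-r_pt}+e^{-\theta L}\qquad(t\le KL).
\end{equation}

\step2 Let $n_t=\|Y_t\|_p$. By Assumption~\ref{ass:f}, for $|a|\le1$ we have $g(a)\ge c$ and $|g(a+y)-g(a)|\le C\min\{|y|,1\}$. If $|a_t|\le1$ and $n_t$ is below a fixed constant, it follows that $\E g(X_t)\ge c$. Since $\E Y_t=0$, we then have
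\begin{equation}\label{eq:v}
 |v_t|=\frac{\big|\E[Y_t(g(a_t+Y_t)-g(a_t))]\big|}{\E g(X_t)}\le Cn_t^p .
\end{equation}
Treating the weighted mean as a perturbation of the ordinary mean in this way is an idea used in \cite{GHKV}.

Let $\ve>0$ be a small constant, and define $T$ by $C_0e^{L-r_pT}=\ve/4$. Then $n_T,|a_T|\le\ve$ by \eqref{eq:early}. Suppose that $n_r\le2\ve e^{-r_p(r-T)}$ and $|a_r|\le1$ for $r\in[T,t]$. Then \eqref{eq:v} gives $|v_r|\le C\ve^pe^{-pr_p(r-T)}$ on this interval. As $p>1$, \eqref{eq:centered} and Lemma~\ref{lem:moment}(2) yield
\[
 n_t\le(\ve+C\ve^p)e^{-r_p(t-T)},\qquad |a_t|\le\ve+C\ve^p .
\]
For small $\ve$ this improves the assumed bounds, so they hold for all $t\ge T$. Consequently $a_t$ and $m_t$ converge to a point $\tilde x$, and $\|X_t-\tilde x\|_p\le Ce^{L-r_pt}$ for $t\ge T$.

\step3 Comparing the last bound with \eqref{eq:early} at $t=KL$, we get $|\tilde x|\le Ce^{-\theta L}$. Hence \eqref{eq:early} extends the bound $\|X_t-\tilde x\|_p\le Ce^{L-r_pt}$ to $t\le T$. We return to the original variables and decrease $\theta$. On the remaining interval $[0,3\tau]$, the distance $W_p(\rho_t,\delta_{\tilde x})$ is bounded by Theorem~\ref{thm:apriori}.
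\end{proof}

\subsection{Absence of consensus}
The next result shows that Theorem~\ref{thm:main} covers the whole possible range.

\begin{theorem}\label{thm:no}
Let $\alpha>0$, and let $\rho_0\in\mathcal P_2(\R^d)$ not be a Dirac mass. Then $\rho_t$ does not converge weakly to a Dirac mass in either of the following cases:
\begin{enumerate}
\item $2\lambda\le(d-2)\sigma^2$ and $f$ is arbitrary;
\item $2\lambda\le(d-1)\sigma^2$ and
\[
 f(x)=1+\frac{|x|^2}{1+|x|^2}\bigg(2-\frac{x_1}{\sqrt{1+|x|^2}}\bigg).
\]
\end{enumerate}
\end{theorem}

The function in (2) is smooth and belongs to $W^{2,\infty}(\R^d)$. It satisfies Assumption~\ref{ass:f} with $x_*=0$ and $F(y)=2|y|^2$, as well as the hypotheses on the cost function in \cite{CCTT}.

\begin{proof}
Suppose that $X_t\to\tilde x$ in probability. By \eqref{eq:two}, $e^{\xi_{0,t}}\to0$ in probability. This forces $\kappa>0$, which proves (1).

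For (2), we write \eqref{eq:flow} for $\bar X=X-\tilde x$, which is driven by $\bar m=m-\tilde x$. Its translation part $\bar b_{t,t+1}=\bar X_{t+1}-\Phi_{t,t+1}\bar X_t$ tends to zero in probability. By Lemma~\ref{lem:moment}(1), its $L^2$ and $L^4$ norms are both comparable to $\|\bar m\|_{L^2(t,t+1)}$. The Paley--Zygmund inequality therefore gives
\begin{equation}\label{eq:mzero}
 \|\bar m\|_{L^2(t,t+1)}\to0\qquad\text{as }t\to\infty .
\end{equation}
Let $g_\infty(\omega)=e^{-\alpha(3-\omega_1)}$ and $c_\alpha=\int_\Sph\omega_1g_\infty\,d\omega>0$. As $|y|\to\infty$, we have $e^{-\alpha f(\tilde x+y)}=g_\infty(y/|y|)+O(1/|y|)$. Hence
\[
 y_1e^{-\alpha f(\tilde x+y)}=c_\alpha|y|+\psi(y)+\chi(y),
\]
where $\psi(y)=y_1g_\infty(y/|y|)-c_\alpha|y|$ is balanced, and $\chi$ is bounded and continuous with $\chi(0)=0$. Now $\E\chi(\bar X_t)\to0$ by assumption, and $\E\psi(\bar X_t)\to0$ by \eqref{eq:odd} and \eqref{eq:mzero}. On the other hand, $\kappa\le1$ means $\Lambda(1)\ge0$, so \eqref{eq:two} gives
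\[
 \E|\bar X_t|\ge\tfrac12e^{\Lambda(1)t}\,\E|X_0-X_0'|\ge c .
\]
Since $\E e^{-\alpha f(X_t)}\le1$, the first component of $\bar m_t$ has a positive lower limit. This contradicts \eqref{eq:mzero}.
\end{proof}

\section{Symmetric Cost Functions and Exact Minimization}\label{sec:sym}

In the example of Theorem~\ref{thm:no}(2), the heavy tail of $\rho_t$ pulls the weighted mean in a fixed direction. For a symmetric cost function the tail pulls it towards the minimizer instead. The following theorem applies, for instance, to the Rastrigin function.

\begin{theorem}\label{thm:sym}
Let Assumptions~\ref{ass:f} and~\ref{ass:rho} hold with $k=2$. Suppose also that $f\in C^2(\R^d)$ has a bounded Hessian and that
\[
 f(x_*+y)=f(x_*-y)\ge f(x_*)+c|y|^2\qquad\text{for all }y\in\R^d .
\]
Let $(d-2)\sigma^2<2\lambda\le(d-1)\sigma^2$. Then there is $\theta>0$ such that, for all large $\alpha$, consensus is formed at a point $\tilde x=\lim_{t\to\infty}m_t$ with $|\tilde x-x_*|\le\alpha^{-(1+\theta)/2}$. If $2\lambda<(d-1)\sigma^2$, then $\tilde x=x_*$.
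\end{theorem}

Here $0<\kappa\le1$. We put $\vartheta=\kappa/4$ and work in the rescaled variables. By Theorem~\ref{thm:accuracy}, \eqref{eq:bD} and \eqref{eq:odd}, the quantities $|m_t|$, $\E|X_t|^\vartheta$ and $|\E\psi(X_t)|$ are at most $e^{-\theta L}$ on $[4L/\kappa,5L/\kappa]$, for every balanced $1$-Lipschitz $\psi$. The coordinate functions are balanced, so this includes $|a_t|$. We restart the clock at $4L/\kappa$. Then, for all such $\psi$,
\begin{equation}\label{eq:start}
 |a_t|+|v_t|+\E|Y_t|^\vartheta+|\E\psi(Y_t)|\le e^{-\theta L}\qquad(0\le t\le1).
\end{equation}
In this section $o(1)$ denotes a quantity that is as small as we wish once $\ve$ is small and $\alpha$ is large. Let $\cL=\frac12|y|^2\Delta-\lambda y\cdot\nabla$, so that $\cL|y|^p=\Lambda(p)|y|^p$. We define
\[
 \chi(y)=(1+|y|^2)^{\vartheta/2}-1,\qquad \mathcal E_t=\E\chi(Y_t).
\]

\begin{lemma}\label{lem:force}
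Suppose that $|a_t|,|v_t|,\E|Y_t|^\vartheta\le\ve$ on $[0,T]$. Then there are a radial function $\underline H$ and a remainder $R_t$ such that, on $[0,T]$,
\begin{gather}
 |R_t|\le Ce^{-\theta L-\lambda t}+o(1)\sum\nolimits_je^{-\lambda j/2}\|v\|_{L^2(I_j)},\label{eq:R}\\
 |v_t|\le C|a_t|\mathcal E_t+C|R_t|,\label{eq:vE}\\
 |a_t|\,\E\underline H(Y_t)\le-\frac1\lambda\frac d{dt}|a_t|+o(1)|v_t|+|R_t|\qquad\text{a.e.}\label{eq:pull}
\end{gather}
Moreover, let $J$ be a fixed function with $J\le C|y|^2$ everywhere and $J\le-c|y|^{-2}$ outside a ball. Then $J\le C\underline H$, provided that $\ve$ is small and $\alpha$ is large.
\end{lemma}

\begin{proof}
We have $|\nabla g|+|\nabla^2g|\le Ce^{-c|x|^2}$. Furthermore, $g\to g_0=e^{-x\cdot Qx/2}$ in $C^2_{\rm loc}$ as $\alpha\to\infty$, where $Q=\nabla^2f(0)>0$. Also $\E g(X_t)=1-o(1)$, and
\[
 v_t\,\E g(X_t)=\E h(a_t,Y_t),\qquad h(a,y)=y\big(g(a+y)-g(a)\big).
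\]
We split $h=h_0+h_1$, where $h_0$ is the mean of $h(a,\cdot)$ over the sphere of radius $r=|y|$. We set $R_t=\E h_1(a_t,Y_t)$.

The function $h_1(a,\cdot)$ is balanced and $|\nabla_yh_1|\le C\min\{|y|,1\}$. By Lemma~\ref{lem:mix} and \eqref{eq:alg},
\[
 |\nabla P_uh_1(y)|\le C\min\big\{e^{-\lambda u},\,e^{-\lambda u/2}|y|^\vartheta\big\}.
\]
We apply \eqref{eq:tele} to $Y$ on $[0,t]$. The initial term is at most $Ce^{-\theta L-\lambda t}$ by \eqref{eq:start}. By Lemma~\ref{lem:moment}(1), the $j$-th term is at most $Ce^{-\lambda j/2}\|v\|_{L^2(I_j)}(\ve+\ve^\vartheta)$. This proves \eqref{eq:R}.

Since $g$ is even, $h_0$ vanishes at $a=0$. Hence $h_0=-H(a,r)a$, with
\[
 H(a,r)=-r\int_0^1\!\!\int_\Sph\omega\otimes\nabla g(ua+r\omega)\,d\omega\,du,\qquad |H(a,r)|\le Cr^2e^{-cr^2}.
\]
This gives \eqref{eq:vE}. As $a\to0$ and $\alpha\to\infty$, the matrix $r^{-2}H(a,r)$ converges to $\int_\Sph\omega\otimes Q\omega\,g_0(r\omega)\,d\omega$, uniformly for bounded $r$. In an eigenbasis of $Q$, the limit is diagonal with entries at least $ce^{-Cr^2}$. Therefore $a\cdot H(a,r)a\ge\underline H|a|^2$, where
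\[
 \underline H=cr^2e^{-Cr^2}-o(1)\min\{r^2,r^{-2}\}.
\]
Taking the scalar product of the formula for $v_t$ with $a_t/|a_t|$, and using $\dot a=\lambda v$, we obtain \eqref{eq:pull}. The last claim is immediate from the form of $\underline H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\step1 We show that $a$ has finite length. Suppose that the hypothesis of Lemma~\ref{lem:force} holds with some $T\ge1$. If $\zeta$ is a smooth function with $(1+|y|)|\Delta\zeta|$ bounded and $|\nabla\zeta|$ bounded, then \eqref{eq:centered} gives
\begin{equation}\label{eq:ito}
 \frac d{dt}\E\zeta(Y_t)=\E\cL\zeta(Y_t)+O(|v_t|).
\end{equation}
We have $|\cL\chi|\le C\chi$. As $\Lambda(\vartheta)<0$, Lemma~\ref{lem:force} also gives $\cL\chi+c\chi\le C\underline H$. Hence
\begin{equation}\label{eq:E}
 |\dot{\mathcal E}|\le C(\mathcal E+|v|),\qquad \dot{\mathcal E}\le-c\,\mathcal E+C\,\E\underline H(Y)+C|v| .
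\end{equation}
We multiply the second inequality by $|a|$ and use \eqref{eq:pull}, together with $|\dot a|=\lambda|v|$ and $\mathcal E\le\ve$. This yields
\[
 c|a|\mathcal E\le-\frac d{dt}\big(|a|\mathcal E+C|a|\big)+o(1)|v|+C|R| ,
\]
and therefore
\begin{equation}\label{eq:diss}
 \int_0^T|a|\mathcal E\,dt\le Ce^{-\theta L}+\int_0^T\big(o(1)|v|+C|R|\big)\,dt .
\end{equation}
Divide $[0,T]$ into intervals $I$ of equal length between $\frac12$ and $1$, and let $S=\sum_I\sup_I|v|$. By \eqref{eq:R},
\[
 \sum\nolimits_I\sup\nolimits_I|R|\le Ce^{-\theta L}+o(1)S .
\]
The first inequality in \eqref{eq:E} gives $\sup_I\mathcal E\le C\int_I(\mathcal E+|v|)$, and we have $\sup_I|a|\le\inf_I|a|+\lambda\int_I|v|$. Thus
\[
 \sup\nolimits_I|a|\mathcal E\le C\int_I|a|\mathcal E\,dt+o(1)\sup\nolimits_I|v| .
\]
Summing \eqref{eq:vE} over $I$ and inserting \eqref{eq:diss}, we find $S\le Ce^{-\theta L}+o(1)S$. We fix $\ve$ so small that this implies $S\le Ce^{-\theta L}$.

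By \eqref{eq:centered} and Lemma~\ref{lem:moment}(2), the quantities $|a_t|$, $|v_t|$ and $\E|Y_t|^\vartheta$ are then $O(e^{-\theta L})$ on $[0,T]$, with a smaller $\theta$. For large $\alpha$ this improves the hypothesis, which therefore holds for every $T$. It follows that $v$ is integrable and tends to zero. So $a_t$ and $m_t$ converge to a point $\tilde x$ with $|\tilde x|\le Ce^{-\theta L}$. Lemma~\ref{lem:moment}(2) gives $\E|Y_t|^\vartheta\to0$, and the first assertion is proved.

\step2 From now on $\kappa<1$, and we assume for a contradiction that $\tilde x\ne0$. Constants may now depend on the solution. We first show that the tail of $Y_t$ is hardly larger than $v$. Put $\gamma'=\kappa/5$ and
\[
 V_j=\|v\|_{L^2(j,j+1)},\qquad N_j=\max\Big\{e^{-\gamma'j},\ \max_{i\le j}e^{-\gamma'(j-i)}V_i\Big\},\qquad \bar N_j=\sup_{i\ge j}N_i .
\]
Then $\bar N_j\to0$. Since $\gamma'<\lambda/2$, estimate \eqref{eq:R} gives $\int_j^{j+1}(|v|+|R|)\,dt\le CN_j$. Because $\tilde x\neq0$, \eqref{eq:pull} gives $\E\underline H(Y_t)\le C(|v_t|+|R_t|)$ for large $t$. By \eqref{eq:E}, for large $j$ we thus have
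\[
 \mathcal E_{t+\ell}\le e^{-c\ell}+C\bar N_j\qquad(t\ge j,\ \ell\ge0).
\]
Fix a smooth radial function $\zeta$, positive away from the origin, that equals $|y|^2$ near the origin and $1+|y|^{-2}$ for $|y|\ge2$. As $\Lambda(-2)>0$, Lemma~\ref{lem:force} gives $-\cL\zeta\le C\underline H$. (We require this, too, when choosing $\ve$ and $\alpha$.) Hence \eqref{eq:ito} and $\zeta\le C\chi$ imply
\[
 \E\zeta(Y_t)\le C\mathcal E_{t+\ell}+C(1+\ell)\bar N_j .
\]
Choosing $\ell$ to be a large multiple of $\log(1/\bar N_j)$, we conclude that
\begin{equation}\label{eq:tail}
 \Prob(|Y_t|\ge1)\le C\bar N_j\log(1/\bar N_j)\qquad\text{for $t\ge j$ and large $j$}.
\end{equation}

\step3 Next we show that any motion of $m$ creates a much larger tail. Let
\[
 \varsigma_j=\min_{y\in\R^d}\big\|v-e^{-\lambda(\cdot-j)}y\big\|_{L^2(j,j+2)} .
\]
The triangle inequality gives $V_{j+1}\le e^{-\lambda}V_j+2\varsigma_j$, and clearly $\varsigma_j\to0$. Conditionally on $Y_j=y$, the process $Y_t-e^{-\lambda(t-j)}y$ is $\hat b_{j,t}$ with $v$ replaced by $v-e^{-\lambda(\cdot-j)}y$. At time $j+2$ it has mean zero. By Lemma~\ref{lem:moment}(1), its $L^2$ and $L^4$ norms are comparable and at least $c\varsigma_j$. The Paley--Zygmund inequality now gives $\Prob(|Y_{j+2}-z|\ge c\varsigma_j)\ge c$ for every $z\in\R^d$. In particular, two independent copies of $X_{j+2}$ are at distance at least $c\varsigma_j$ with probability at least $c$.

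Fix $p\in(\kappa,1)$. If $\varsigma_j>0$, we apply \eqref{eq:two} from time $j+2$ to $t=j+2+u$, where $u=\frac2\kappa\log(1/\varsigma_j)$. For large $j$ this gives
\[
 \Prob(|Y_t|\ge1)\ge c\,\Prob\big(w_u\ge2\log(1/\varsigma_j)+C\big)\ge c\,\varsigma_j^{\,p}.
\]
Comparison with \eqref{eq:tail} shows that $\varsigma_j/\bar N_j\to0$. As $\gamma'<\lambda$, for large $j$ we obtain
\[
 N_{j+1}=\max\{e^{-\gamma'}N_j,V_{j+1}\}\le e^{-\gamma'}\bar N_j ,
\]
and hence $\bar N_j\le Ce^{-\gamma'j}$. Then \eqref{eq:tail} yields $\Prob(|Y_t|\ge1)\le Cte^{-\gamma't}$ for large $t$.

However, the law of $X_0$ is not a Dirac mass, by \eqref{eq:two}. Applying \eqref{eq:two} once more, we get
\[
 \Prob(|Y_t|\ge1)\ge c\,\Prob(\xi_{0,t}\ge C)\ge ct^{-1/2}e^{-\kappa^2t/8}\qquad(t\ge1).
\]
This is a contradiction, since $\kappa^2/8<\kappa/5=\gamma'$. Therefore $\tilde x=0$.
\end{proof}

\begin{remark}\label{rem:open}
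Theorems~\ref{thm:main} and~\ref{thm:no} give the exact threshold for the class of Assumption~\ref{ass:f}. Together with Theorem~\ref{thm:sym}, they also give it for the symmetric cost functions of this section. We do not know whether consensus is formed for non-symmetric cost functions of quadratic growth when $(d-2)\sigma^2<2\lambda\le(d-1)\sigma^2$, since the counterexample in Theorem~\ref{thm:no}(2) is bounded. Our proofs do not cover $d=1$, where there are no rotations, nor initial laws that are singular at $x_*$. The exponent $\theta$ in the error bounds has not been optimized.
\end{remark}

\end{document}
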